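\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpi}{\bar\pi}

\title{Optimal Replicable Online Learning via the\\ Exponential Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
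\maketitle

\begin{abstract}
An online learner is adversarially $\rho$-replicable if two runs with shared random bits, on independent samples from any sequence of loss distributions, play identical action sequences with probability at least $1-\rho$. For prediction from experts, the optimal regret was known to lie between $\sqrt T/\rho$ and $T^{5/6}/\rho^{1/3}$. We show that, up to polylogarithmic factors, it is
\[
\min\big\{T,\ T^{3/4}/\sqrt\rho,\ \sqrt T/\rho^2\big\}.
\]
The same rate holds for Lipschitz convex losses on $\R^d$, up to factors polynomial in $d$. In particular, $\sqrt T$ regret is achievable, and its price is $1/\rho^2$, whereas the price for identically distributed losses is $1/\rho$.

The algorithm has three ingredients.
\begin{itemize}
\item We bound the effect of sampling noise on the \emph{increments} of the regularized exponential mechanism, using concentration for strongly log-concave measures.
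\item We replace the sequence of Gibbs measures by a lazy sequence whose increments depend stably on the losses, at all time scales at once.
\item We show that when the lazy sequence has to move often, another learner has very negative regret. Running that learner with probability $\rho/2$ pays for the laziness.
\end{itemize}
\end{abstract}

\newpage
{\hypersetup{linkcolor=black}\tableofcontents}
\newpage

\section{Introduction}

Replicability \cite{ILPS22} asks that an algorithm, rerun on fresh data with the same random bits, return exactly the same output. It is closely tied to differential privacy \cite{BGH+23,KKMV23}, and it has been studied for stochastic bandits \cite{EKK+23}. Ahmadi, Bhandari and Blum \cite{ABB24} extended it to online learning with data whose distribution changes over time.

In each round $t=1,\dots,T$, a learner picks an action $x_t\in\cX$, then sees a loss function $f_t$ and pays $f_t(x_t)$. Let
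\[
\Reg=\sum_{t=1}^Tf_t(x_t)-\min_{x\in\cX}\sum_{t=1}^Tf_t(x).
\]
The \emph{regret} of the learner is the supremum of $\E[\Reg]$ over all fixed loss sequences.

\begin{definition}[Adversarial replicability, \cite{ABB24}]
A learner is $\rho$-replicable if the following holds for all distributions $\mathcal P_1,\dots,\mathcal P_T$ over losses. Run the learner with the same random bits on two independent draws from $\mathcal P_1\times\dots\times\mathcal P_T$. Then the two action sequences are equal with probability at least $1-\rho$, over the draws and the bits.
\end{definition}

\paragraph{Prediction from Experts}
Here $\cX=[n]$ and the losses take values in $[0,1]$. In \cite{ABB24}, batching and perturbation give regret $\widetilde O(T^{5/6}/\rho^{1/3})$, and the same dependence on $T$ and $\rho$ is obtained for online linear optimization. Their lower bound is of order $\sqrt T/\rho$, and they leave the optimal regret open. We know of no later improvement of either bound.

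\begin{question}
Can a replicable learner have regret of order $\sqrt T$?
\end{question}

\paragraph{The Price of Changing Distributions}
If replicability is required only when $\mathcal P_1=\dots=\mathcal P_T$, then regret $\widetilde O(\sqrt T/\rho)$ is achievable \cite{ABB24}. This matches the lower bound above in $T$ and $\rho$, so the known bounds allow the two models to be equally hard.

\begin{question}
What is the optimal dependence on $\rho$? Is it worse when the distributions change?
\end{question}

\paragraph{Convex Losses}
Here $\cX=\cK\subset\R^d$ is compact and convex with diameter $D$, and the losses are convex and $G$-Lipschitz. The usual reduction to linear losses does not apply. The gradient at $x_t$ depends on the learner's random bits, while the definition requires distributions that are fixed in advance.

\begin{question}
Do the same rates hold for non-smooth convex losses?
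\end{question}

\subsection{Our Contributions}

We answer the three questions. For convex losses we use the \emph{regularized exponential mechanism} of Gopi, Lee and Liu \cite{GLL22}, which was designed for private convex optimization. In our setting it is the density on $\cK$ given by
\begin{equation}\label{eq:mech}
\pi_t(x)\propto\exp\Big(-\kappa\sum_{i\le t}f_i(x)-\frac{d\,\|x-x_0\|_2^2}{2D^2}\Big),
\end{equation}
where $x_0\in\cK$. For experts we drop the quadratic term and obtain the ordinary exponential mechanism \cite{MT07}.

\begin{theorem}[Experts]\label{thm:experts}
For $n,T\ge2$ and $\rho\in(0,1)$, there is a $\rho$-replicable learner with regret
\[
O\Big(\min\Big\{T,\ \frac{T^{3/4}\log n\sqrt{\log T}}{\sqrt\rho},\ \frac{\sqrt T\log^2n\log^6T}{\rho^2}\Big\}\Big).
\]
If $\rho$ is below an absolute constant, every $\rho$-replicable learner has regret
\[
\Omega\Big(\min\Big\{T,\ \frac{(T\log n)^{3/4}}{\sqrt\rho},\ \frac{\sqrt T\log^{3/2}n}{\rho^2}\Big\}\Big).
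\]
\end{theorem}

\begin{theorem}[Convex losses]\label{thm:convex}
For $T\ge2$ and $\rho\in(0,1)$, there is a $\rho$-replicable learner with regret
\[
GD\cdot\widetilde O\Big(\min\Big\{T,\ \frac{\sqrt d\,T^{3/4}}{\sqrt\rho},\ \frac{d^{3/2}\sqrt T}{\rho^2}\Big\}\Big),
\]
where $\widetilde O$ hides powers of $\log T$. If $\cK$ is a cube and $\rho$ is below an absolute constant, every $\rho$-replicable learner has regret
\[
GD\cdot\Omega\Big(\min\Big\{\frac{T}{\sqrt d},\ \frac{d^{1/4}T^{3/4}}{\sqrt\rho},\ \frac{d\sqrt T}{\rho^2}\Big\}\Big).
\]
\end{theorem}

The upper bounds follow from Lemma~\ref{lem:examples} and Theorems~\ref{thm:batch} and~\ref{thm:main}. The lower bounds follow from Theorem~\ref{thm:lower}.

The $\sqrt T$ bound concerns expected regret, and it relies on rare runs with negative regret. This is unavoidable. Theorem~\ref{thm:lower} also shows that, for small $\rho$ and already for two experts, every $\rho$-replicable learner has
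\[
\E[\max\{\Reg,0\}]=\Omega\big(\min\{T,T^{3/4}/\sqrt\rho\}\big)
\]
on some loss sequence.

Two matters remain open for convex losses. Our bounds for large $T$ differ by a factor $\sqrt d$, besides logarithms. Also, the learner uses exact integration and sampling, and we make no claim about its running time.

\section{Techniques}

We compare a run on random losses $f_t\sim\mathcal P_t$ with a \emph{reference run} on the mean losses $\bar f_t=\E f_t$. A bar always marks a quantity of the reference run. Two runs that both agree with the reference run agree with each other.

\subsection{Stability of the Regularized Exponential Mechanism}

The idea we take from \cite{GLL22} is that the quadratic term in \eqref{eq:mech} makes the measure strongly log-concave. A Lipschitz change in the exponent then matters only through its fluctuation under the measure, which is of order $GD/\sqrt d$. Its range, which may be $GD$, does not enter. In \cite{GLL22} the change comes from one user. Here it is the sampling noise $\sum_i(f_i-\bar f_i)$, and it moves $\pi_t$ by about $h=\kappa GD\sqrt{T/d}$.

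A bound of this kind, combined with correlated sampling, makes a single output replicable \cite{BGH+23,KKMV23}. An online learner cannot afford to pay $h$ at every update. We show in Theorem~\ref{thm:stability} that the increment $\pi_t-\pi_s$ moves by only about
\[
h\sqrt{(t-s)/T}+h\cdot\TV(\bpi_s,\bpi_t).
\]
Thus old noise is charged only in proportion to how far the measure travels.

\subsection{Lazy Sampling}

Lazy learners keep their current action for as long as the target distribution allows \cite{KV05,GVW10,SK21}. Lazy sampling from \eqref{eq:mech} was used for private online optimization in \cite{AKST23}, and it was combined with batching in \cite{AKLT24}. Together with our stability bound, lazy sampling in fixed batches already gives $T^{3/4}/\sqrt\rho$.

To go further, the batches must adapt to the losses. However, two runs will not agree on the round in which a noisy statistic crosses a threshold. We therefore use no batch boundaries. On the binary tree familiar from continual release \cite{DNPR10}, we postpone the small part of each change in $\log\pi_t(x)$, separately for each $x$. The resulting sequence $p_t$ ignores small fluctuations, and its increments change little when the losses are resampled.

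\subsection{Paying for Laziness with Negative Regret}

If $p_t$ travels too far, the learner must halve $\kappa$ to remain replicable, and this doubles its regret bound. But a long journey means that the losses have trends on many intervals. A learner that restarts from $\pi_s$ on each interval, with a higher rate, profits from those trends and has negative regret.

That learner is not replicable, so we run it only with probability $\rho/2$. We let $p_t$ travel a distance of order $1/\rho$ before halving $\kappa$, so that the expected profit covers the cost. This gives one factor of $1/\rho$, and the target failure probability gives the other. Using higher learning rates to create negative regret that pays for restarts is an idea from bandit convex optimization \cite{BLE17}.

The lower bound follows the same accounting. With $N$ blocks of random trends, the best fixed action gains about $\sqrt N$ units. Runs that fail to replicate contribute at most $\rho N$ units, which is negligible for $N\ll1/\rho^2$. The rest must come from reacting to about $\sqrt N$ blocks, and each reaction risks a disagreement.

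\section{Preliminaries}

We write $C,c$ for positive absolute constants that may change between uses. Padding with zero losses, we assume that $T\ge2$ is a power of two, and we set $L=1+\log_2T$. Intervals $(s,t]$ consist of integers. The dyadic intervals of level $\ell\in\{0,\dots,L-1\}$ are the sets $(i2^\ell,(i+1)2^\ell]\subseteq(0,T]$. Let $F_I=\sum_{i\in I}f_i$ and $F_t=F_{(0,t]}$.

\subsection{Probabilistic Tools}

\begin{proposition}[Concentration, see \cite{Led99}]\label{prop:conc}
Let $\pi\propto e^{-V}$ be a density on a convex set, where $V$ is $\mu$-strongly convex. If $f$ is $G$-Lipschitz, then $\log\E_\pi e^{\lambda(f-\E_\pi f)}\le\lambda^2G^2/(2\mu)$ for all $\lambda\in\R$.
\end{proposition}

\begin{proposition}[Correlated sampling, \cite{AS19}]\label{prop:corr}
Fix a probability measure $\pi_0$. From one shared source of randomness one can draw $X_P\sim P$ for every $P\ll\pi_0$, so that $\Pr[X_P\ne X_Q]\le2\,\TV(P,Q)$ for all such $P,Q$.
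\end{proposition}

We also use two textbook facts. The Marcinkiewicz--Zygmund inequality gives $\|\sum_iY_i\|_r\le C\sqrt r\,\|(\sum_iY_i^2)^{1/2}\|_r$ for independent centered $Y_i$ and $r\ge2$. The Hedge algorithm has regret at most $\sqrt{T\log N/2}$ against $N$ experts whose losses in each round lie in an interval of length one \cite{CBL06}.

\subsection{Regular Loss Classes}

One definition covers both of our settings. Let $\pi_0$ be a probability measure on $\cX$ and let $\cF$ be a class of losses. Densities and integrals are taken with respect to $\pi_0$. A \emph{Gibbs measure} has density proportional to $\exp(-\sum_i\lambda_if_i)$, where the sum is finite, $\lambda_i\ge0$ and $f_i\in\cF$.

\begin{definition}
Let $0<v\le1\le kv$. The class $\cF$ is \emph{$(k,v)$-regular} if it contains $0$, is closed under expectations, satisfies $\sup f-\inf f\le1$ for all $f\in\cF$, and has the following properties.
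\begin{itemize}
\item[(A1)] $\log\E_\pi e^{\lambda(f-\E_\pi f)}\le\lambda^2v/2$ for every Gibbs measure $\pi$, every $f\in\cF$ and every $\lambda\in\R$.
\item[(A2)] $-\log\E_{\pi_0}e^{-\kappa F}\le\kappa\min F+k$ for every $\kappa\in(0,1]$ and every sum $F$ of at most $T$ losses.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:examples}
The losses on $n$ experts are $(1+\log n,1)$-regular. Convex $G$-Lipschitz losses on $\cK$, scaled so that $GD=1$ and shifted to vanish at $x_0$, are $(d(2+\log T),1/d)$-regular.
\end{lemma}

\begin{proof}
For experts, take $\pi_0$ uniform. Then (A1) is Hoeffding's lemma, and (A2) follows by keeping only the best expert in the expectation.

For convex losses, let $\pi_0$ be \eqref{eq:mech} with $t=0$, relative to Lebesgue measure on the affine hull of $\cK$. Every Gibbs measure is $(d/D^2)$-strongly log-concave, so Proposition~\ref{prop:conc} gives (A1). If $x^*$ minimizes $F$, then $F\le F(x^*)+1$ on $x^*+(\cK-x^*)/T$. This set has $\pi_0$-measure at least $T^{-d}e^{-d/2}$, which gives (A2).
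\end{proof}

Until Section~\ref{sec:lower}, $\cF$ is $(k,v)$-regular. We assume $k\le T$, because otherwise our upper bounds exceed $T$ and a constant action attains them. Hence $vT\ge1$. For a rate $\kappa\in(0,1]$ and an interval $I=(s,t]$, define
\[
\Phi_t=-\log\E_{\pi_0}e^{-\kappa F_t},\qquad
\pi_t=e^{\Phi_t-\kappa F_t},\qquad
g_I=\log\frac{\pi_s}{\pi_t}=\kappa F_I-(\Phi_t-\Phi_s).
\]
Then $|g_{(t-1,t]}|\le\kappa$ everywhere, and
\begin{equation}\label{eq:phi}
\kappa\min F_t\le\Phi_t\le\kappa\min F_t+k.
\end{equation}
Finally, put $h_I=\kappa\sqrt{v|I|}$ and $h=\kappa\sqrt{vT}$. Note that $\kappa\le h$.

\section{Stability of the Regularized Exponential Mechanism}

Let $f_1,\dots,f_T$ be independent. For a function $Y$ of the losses and of a point $x$, let $\E_tY$ be its expectation when $x\sim\bpi_t$ is independent of the losses. Define
\[
\|Y\|_{(t)}=\big(\E_t|Y|^{4L}\big)^{1/(4L)}.
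\]
Since $T^{1/L}\le2$, a maximum over at most $T$ variables increases this norm by at most a factor of two. Also, H\"older's inequality shows that for any deterministic $w:\cX\to[0,1]$,
\begin{equation}\label{eq:holder}
\E_t\big[w\,|Y_1Y_2Y_3|\big]\le4\big(\E_tw+T^{-2}\big)\,\|Y_1\|_{(t)}\|Y_2\|_{(t)}\|Y_3\|_{(t)}.
\end{equation}
We write $y^\flat$ for the real number $y$ clipped to $[-6L,6L]$.

\begin{theorem}\label{thm:stability}
Suppose $Lh\le c$ for a small enough constant $c$. Let $I=(s,t]$ and $\Lambda=h_I+h\,\TV(\bpi_s,\bpi_t)$. Then
\begin{itemize}
\item[(i)] $\|\pi_t/\bpi_t-1\|_{(t)}\le CLh$;
\item[(ii)] $\|g_I^\flat-\bar g_I^\flat\|_{(t)}\le CL\Lambda$;
\item[(iii)] $\E\int|(\pi_t-\pi_s)-(\bpi_t-\bpi_s)|\le CL\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Moments of the noise.}
Let $P,Q$ be deterministic Gibbs measures with $\TV(P,Q)\le1/2$. For an interval $J$, set
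\[
\alpha_J=-\kappa\sum_{i\in J}\big[(f_i-\bar f_i)-\E_P(f_i-\bar f_i)\big].
\]
We take $L^r$ norms over the losses and an independent $x\sim Q$. By (A1) and Chebyshev's inequality, $|\E_Pf-\E_Qf|\le6\sqrt v$ for every $f\in\cF$. So, by (A1), each bracket has $L^r$ norm at most $C\sqrt{rv}$.

For fixed $x$, the brackets are independent and centered. The Marcinkiewicz--Zygmund and Minkowski inequalities give $\|\alpha_J\|_r\le Crh_J$ for all $r\ge2$. Expanding the exponential gives $\E e^{|\alpha_J|/(Ch)}\le2$. As $Lh$ is small, it follows that
\begin{equation}\label{eq:moments}
\|e^{|\alpha_J|}\|_r\le2,\qquad\|\alpha_J\|_r+\|e^{\alpha_J}-1\|_r\le CLh_J\qquad(r\le200L).
\end{equation}
By Jensen's inequality, these bounds also hold for the $Q$-averages of the three functions.

\emph{Proof of (i).}
Take $P=Q=\bpi_t$ and $\alpha=\alpha_{(0,t]}$. Then $\xi_t:=\log(\pi_t/\bpi_t)=\alpha-\log\E_Pe^\alpha$. Since $\E_P\alpha=0$, we have $0\le\log\E_Pe^\alpha\le\E_P(e^\alpha-1)$. Hence, under $\bpi_t$,
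\begin{equation}\label{eq:xi}
\|\xi_t\|_r\le CLh,\qquad\|e^{|\xi_t|}\|_r\le4\qquad(r\le100L).
\end{equation}
Now use $|e^{\xi_t}-1|\le|\xi_t|e^{|\xi_t|}$.

\emph{Proof of (ii) and (iii) when $\TV(\bpi_s,\bpi_t)>1/2$.}
Here $\Lambda\ge h/2$, so (iii) follows from (i). Since $g_I=\bar g_I+\xi_s-\xi_t$,
\[
|g_I^\flat-\bar g_I^\flat|\le|\xi_t|+|\xi_s|\,\mathbf 1\{\bar g_I+|\xi_s|>-6L\}.
\]
On the indicated event, $\bpi_t\le e^{6L+|\xi_s|}\bpi_s$. So the last term has norm at most
\[
\big(e^{6L}\,\E_s[e^{|\xi_s|}|\xi_s|^{4L}]\big)^{1/(4L)}\le CLh
\]
by \eqref{eq:xi}. This proves (ii).

\emph{Proof of (ii) and (iii) when $\TV(\bpi_s,\bpi_t)\le1/2$.}
Take $P=\bpi_s$, $Q=\bpi_t$, $\alpha=\alpha_{(0,s]}$ and $\beta=\alpha_I$. Then \eqref{eq:moments} holds under both $P$ and $Q$. With $Z=\E_Pe^\alpha$ and $Z'=\E_Qe^{\alpha+\beta}$, we have
\[
\pi_s=Pe^\alpha/Z,\qquad\pi_t=Qe^{\alpha+\beta}/Z',\qquad Z\ge1,\qquad1/Z'\le\E_Qe^{-\alpha-\beta}.
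\]
Let $r=16L$. H\"older's inequality gives
\[
\int|Q-P|\,|e^\alpha-1|\le\big(2\,\TV(P,Q)\big)^{1-1/r}\Big(\int(P+Q)|e^\alpha-1|^r\Big)^{1/r}.
\]
The right side has $L^r$ norm at most $CLh(\TV(P,Q)+1/T)\le CL\Lambda$, because $h/T\le h_I$. Moreover,
\[
|Z'-Z|\le\E_Q\big[e^\alpha|e^\beta-1|\big]+\int|Q-P|\,|e^\alpha-1|,
\]
so $\|Z'-Z\|_r\le CL\Lambda$. Part (ii) now follows from
\[
|g_I-\bar g_I|=|\log(Z'/Z)-\beta|\le|\beta|+|Z'-Z|\,(1/Z+1/Z').
\]
Part (iii) follows by applying the same estimates to the two terms in
\[
(\pi_t-\pi_s)-(Q-P)=(Q-P)\,\frac{(e^\alpha-1)-(Z-1)}{Z}+Qe^\alpha\Big(\frac{e^\beta-1}{Z'}+\frac{Z-Z'}{ZZ'}\Big).\qedhere
\]
\end{proof}

\section{Lazy Sampling}

\subsection{Following a Sequence of Densities}

Let $p_0=\pi_0,p_1,p_2,\dots$ be positive probability densities, where $p_t$ is known after round $t$. Put $\Delta_t=p_t-p_{t-1}$, and let $\Delta_t^+,\Delta_t^-\ge0$ be its positive and negative parts. Algorithm~\ref{alg:lazy} is the standard maximal coupling. By induction it has $x_{t+1}\sim p_t$. Each round uses its own independent portion of the shared randomness.

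\begin{algorithm}[ht]
\caption{Lazy Sampler}\label{alg:lazy}
Draw $x_1\sim\pi_0$\;
\For{$t=1,\dots,T-1$}{
Draw $\zeta_t$ uniformly from $[0,1]$\;
\eIf{$\zeta_t<\Delta_t^-(x_t)/p_{t-1}(x_t)$}{
Draw $x_{t+1}$ from the density proportional to $\Delta_t^+$, using Proposition~\ref{prop:corr}\;
}{
$x_{t+1}\leftarrow x_t$\;
}
}
\end{algorithm}

\begin{lemma}\label{lem:lazy}
Run Algorithm~\ref{alg:lazy} on $(p_t)$ and $(\bar p_t)$ with shared randomness. The probability that the runs first differ at $x_{t+1}$ is at most
\[
\theta_t:=2\int|\Delta_t-\bar\Delta_t|+\int\bar\Delta_t^-\,\Big|\frac{p_{t-1}}{\bar p_{t-1}}-1\Big|.
\]
\end{lemma}

\begin{proof}
Write $p=p_{t-1}$ and $\Delta=\Delta_t$. On the event that the runs agree so far, their common point has sub-probability density at most $\min\{p,\bar p\}$. So exactly one of them resamples with probability at most
\[
\int\min\{p,\bar p\}\,\Big|\frac{\Delta^-}{p}-\frac{\bar\Delta^-}{\bar p}\Big|\le\int|\Delta^--\bar\Delta^-|+\int\bar\Delta^-\,|p/\bar p-1|.
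\]
Both resample with probability at most $b=\int\bar\Delta^+$. The two resampling densities are within $2b^{-1}\int|\Delta^+-\bar\Delta^+|$ in $L^1$, and by Proposition~\ref{prop:corr} this bounds the probability that the new points differ. Add the two contributions.
\end{proof}

\subsection{Postponing Small Changes}

Fix a tolerance $a$, and assume in the rest of this section that
\begin{equation}\label{eq:standing}
aL\le1/3,\qquad h\le a/2,\qquad L^2h\le c
\end{equation}
for a small enough constant $c$. Define
\[
\psi(y)=\max\{-a,\min\{y,a\}\},\qquad
\varphi(y)=\max\{0,\min\{1,2-|y|\}\},\qquad
H(y)=\min\{y^2/a,|y|,1\}.
\]
Let $\cI_t$ be the set of dyadic intervals that end at $t$, and let $I_t=(t^-,t]$ be the longest one. Set $r_0=0$ and
\begin{equation}\label{eq:smooth}
r_t=\varphi(g_{I_t})\,r_{t^-}+\psi(g_{I_t}),\qquad p_t=\frac{\pi_te^{r_t}}{Z_t},\qquad Z_t=\E_{\pi_t}e^{r_t}.
\end{equation}
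The function $r_t$ holds the changes that have been postponed. The factor $\varphi$ discards them at points where the density has since changed by a large factor.

We call $t,t^-,(t^-)^-,\dots,0$ the \emph{chain} of $t$, and the intervals between consecutive points its \emph{links}. A chain has at most $L$ links, so $|r_t|\le aL$. In particular, $p_{t-1}$, $p_t$, $\pi_{t-1}$ and $\pi_t$ are pointwise within a constant factor of each other. Define
\[
\delta_t=g_{(t-1,t]}+r_{t-1}-r_t,\qquad
\gamma_t=\max_{I\in\cI_t}|g_I|,\qquad
u_t=\E_{\pi_t}H(\gamma_t)\in[0,1].
\]
Then $p_t\propto p_{t-1}e^{-\delta_t}$. The number $u_t$ measures the movement at time $t$. To compare two runs, we use the pointwise quantities
\[
\eps_t=\max_{I\in\cI_t}|g_I^\flat-\bar g_I^\flat|,\qquad
\eta_t=\max_{s<t}|g_{(s,t]}^\flat-\bar g_{(s,t]}^\flat|.
\]

\begin{lemma}\label{lem:pointwise}
The following hold pointwise on $\cX$.
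\begin{itemize}
\item[(a)] $|\delta_t|\le3aL\cdot\mathbf 1\{\gamma_t>a/2\}\le12L\,H(\gamma_t)$.
\item[(b)] $|r_t-\bar r_t|\le4L\eta_t$.
\item[(c)] $|\delta_t-\bar\delta_t|+|H(\gamma_t)-H(\bar\gamma_t)|\le CL\big(\eps_t\min\{1,\bar\gamma_t/a\}+\eps_t^2/a+\eta_tH(\bar\gamma_t)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$, and write $y_s=g_{(s,t]}(x)$ for $s\le t$, with $y_t=0$. The value of $g$ on a link $(s,s']$ is $y_s-y_{s'}$. We begin with two observations about $r_s$ as a function of the vector $y$.

First, the map $(r,g)\mapsto\varphi(g)r+\psi(g)$ is $1$-Lipschitz in $r$, and it is $2$-Lipschitz in $g$ when $|r|\le1$. So $r_s$ is $4L$-Lipschitz in $\|y\|_\infty$.

Second, if $|y_s|\le3L$, then replacing $y$ by $y^\flat$ does not change $r_s$. To see this, walk backward along the chain of $s$ until the first link with $|g|\ge2$, if there is one. The points met before crossing that link have $|y|\le5L-2$ and are not clipped. After clipping, the link still has $|g|\ge2$, with the same sign. So $\psi$ keeps its value on the link, and $\varphi$ vanishes there, which makes all earlier links irrelevant.

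Taking $s=t$ in these observations proves (b).

The chain of $t-1$ passes through $t^-$. Its points in $[t^-,t-1]$ are exactly the left endpoints of the intervals in $\cI_t$. Unrolling \eqref{eq:smooth} back to $t^-$ therefore gives
\[
\delta_t=\Psi\big(r_{t^-},(g_I)_{I\in\cI_t}\big)
\]
for a fixed function $\Psi$. If all these $|g_I|$ are at most $a/2$, then every link involved has $|g|\le a$. The recursion then just adds the values of $g$, so $\Psi=0$ whatever its first argument is. Since $|\delta_t|\le\kappa+2aL\le3aL$ and $H(a/2)=a/4$, this proves (a).

For (c), first change the second argument of $\Psi$ from $(g_I)$ to $(\bar g_I)$. By the two observations, this changes $\Psi$ by at most $CL\eps_t$. The change is zero unless $\bar\gamma_t+\eps_t>a/2$, and
\[
\mathbf 1\{\bar\gamma_t+\eps_t>a/2\}\le4\min\{1,\bar\gamma_t/a\}+4\eps_t/a.
\]

Next change the first argument. The function $\Psi$ is affine in it, with slope $\prod_J\varphi(\bar g_J)-\varphi(\bar g_{I_t})\in[-1,1]$, where $J$ ranges over the links from $t^-$ to $t-1$. If $\bar\gamma_t\le1/2$, both terms equal $1$. If $|\bar y_{t^-}|>2L$, both terms equal $0$. In the remaining case $H(\bar\gamma_t)\ge1/2$, and we claim that $|r_{t^-}-\bar r_{t^-}|\le4L\eta_t$. This is trivial if $\eta_t>1$. Otherwise $|y_{t^-}|,|\bar y_{t^-}|\le3L$, and the two observations apply with $s=t^-$. This proves the bound on $|\delta_t-\bar\delta_t|$.

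Finally, $H$ is constant outside $[-1,1]$ and $|H'(y)|\le2\min\{1,|y|/a\}$. Hence $|H(\gamma_t)-H(\bar\gamma_t)|\le2\eps_t\min\{1,(\bar\gamma_t+\eps_t)/a\}$.
\end{proof}

The next two lemmas bound the loss and the instability of $(p_t)$ in terms of the movement.

\begin{lemma}[Loss]\label{lem:loss}
For every loss sequence and all $s<t$,
\[
\sum_{i\in(s,t]}\E_{p_{i-1}}f_i\le\min F_t-\min F_s+\frac{C}{\kappa}\Big(k+aL^2\sum_{i\le t}u_i\Big).
\]
\end{lemma}

\begin{proof}
We have $\kappa f_i=(\Phi_i-\Phi_{i-1})+\delta_i+(r_i-r_{i-1})$. Lemma~\ref{lem:pointwise}(a) gives $|\delta_i|\le3aL\le1$ and $\E_{p_{i-1}}|\delta_i|\le CLu_i$. Hence $\int|\Delta_i|\le CLu_i$.

Since $\E_{p_{i-1}}e^{-\delta_i}=Z_i/Z_{i-1}$ and $e^{-\delta}\le1-\delta+\delta^2$ for $|\delta|\le1$,
\[
\E_{p_{i-1}}\delta_i\le\log(Z_{i-1}/Z_i)+CaL^2u_i.
\]
Summation by parts gives
\[
\sum_{i\in(s,t]}\E_{p_{i-1}}(r_i-r_{i-1})=\E_{p_t}r_t-\E_{p_s}r_s-\sum_{i\in(s,t]}\int\Delta_ir_i\le2aL+CaL^2\sum_{i\le t}u_i.
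\]
Add these bounds, and use $|\log Z_i|\le aL\le k$ and \eqref{eq:phi}.
\end{proof}

\begin{lemma}[One-step instability]\label{lem:step}
For independent losses, with $\theta_t$ as in Lemma~\ref{lem:lazy},
\[
\E\big[\theta_t+|u_t-\bar u_t|\big]\le CL^3\Big(h\bar u_t+h_{I_t}\sqrt{\bar u_t/a}+h_{I_t}^2/a+h/T^2\Big).
\]
\end{lemma}

\begin{proof}
Call the right side $\Gamma$. For $I=(s,t]\in\cI_t$, splitting according to whether $\bar\gamma_t\le a$ gives
\[
\TV(\bpi_s,\bpi_t)=\E_t(1-e^{\bar g_I})^+\le\E_t\min\{1,\bar\gamma_t\}\le\sqrt{a\bar u_t}+\bar u_t.
\]
So Theorem~\ref{thm:stability}(ii) yields
\[
\|\eps_t\|_{(t)}\le CL\big(h_{I_t}+h\sqrt{a\bar u_t}+h\bar u_t\big),\qquad\|\eta_t\|_{(t)}\le CLh.
\]

Let $\omega=(\pi_t/\bpi_t)e^{r_t-\bar r_t}$. By Theorem~\ref{thm:stability}(i) and Lemma~\ref{lem:pointwise}(b), $\|\omega-1\|_{(t)}\le CL^2h$. Also $p_t/\bar p_t=\omega/\E_{\bar p_t}\omega$, and the denominator $Z_t/\bar Z_t$ lies in $[1/e,e]$. Hence $\|p_t/\bar p_t-1\|_{(t)}\le CL^2h$. Applying this at time $t-1$, we find that
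\[
X:=|p_{t-1}/\bar p_{t-1}-1|+|\pi_t/\bpi_t-1|\quad\text{satisfies}\quad\|X\|_{(t)}\le CL^2h\le1.
\]

Put $A=p_{t-1}(e^{-\delta_t}-1)$. Then $\Delta_t=(A-p_{t-1}\int A)/(1+\int A)$, and the denominator lies in $[1/e,e]$. It follows that
\begin{align*}
\int|\Delta_t-\bar\Delta_t|&\le C\int|A-\bar A|+C\int|\bar A|\cdot\int|p_{t-1}-\bar p_{t-1}|,\\
|A-\bar A|&\le Cp_{t-1}|\delta_t-\bar\delta_t|+C|p_{t-1}-\bar p_{t-1}|\,|\bar\delta_t|,\\
|\bar\Delta_t|&\le C\bar p_{t-1}\big(|\bar\delta_t|+\E_t|\bar\delta_t|\big).
\end{align*}
With Lemma~\ref{lem:pointwise}(a), these give
\begin{align*}
\E\big[\theta_t+|u_t-\bar u_t|\big]\le{}&CL\,\E_t\big[X(H(\bar\gamma_t)+\bar u_t)\big]\\
&+C\,\E_t\big[(1+X)\big(|\delta_t-\bar\delta_t|+|H(\gamma_t)-H(\bar\gamma_t)|\big)\big].
\end{align*}
By \eqref{eq:holder}, the first term is $O(\Gamma)$. For the second, put $b=\min\{1,\sqrt{\bar u_t/a}\}$. Cauchy--Schwarz gives $\E_t\min\{1,\bar\gamma_t/a\}\le b$. So Lemma~\ref{lem:pointwise}(c) and \eqref{eq:holder} bound the second term by
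\[
CL\Big((b+T^{-2})\|\eps_t\|_{(t)}+\|\eps_t\|_{(t)}^2/a+(\bar u_t+T^{-2})\|\eta_t\|_{(t)}\Big).
\]
This is $O(\Gamma)$, because $b(\sqrt{a\bar u_t}+\bar u_t)\le2\bar u_t$ and $h^2(\sqrt{a\bar u_t}+\bar u_t)^2/a\le4h^2\bar u_t/a\le2h\bar u_t$.
\end{proof}

\section{Replicable Online Learning}

\subsection{Fixed Batches}

We first treat small $\rho$, for which no postponement is needed.

\begin{theorem}\label{thm:batch}
For a $(k,v)$-regular class, there is a $\rho$-replicable learner with regret $O(k\sqrt{vL}\,T^{3/4}/\sqrt\rho)$.
\end{theorem}

\begin{proof}
Let $R=C_0k\sqrt{vL}\,T^{3/4}/\sqrt\rho$ for a large constant $C_0$. Set $\kappa=k/R$ and $B=\lfloor R^2/(kvT)\rfloor\ge1$. Then $Lh\le\sqrt L/(C_0T^{1/4})$, so Theorem~\ref{thm:stability} applies. Run Algorithm~\ref{alg:lazy} with $p_t=\pi_{B\lfloor t/B\rfloor}$.

For a batch $I=(s,t]$, property (A1) applied to $F_I/|I|\in\cF$ gives
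\[
\mathrm{D}_{KL}(\pi_s\|\pi_t)=\kappa\,\E_{\pi_s}F_I-(\Phi_t-\Phi_s)\le\kappa^2v|I|^2/2.
\]
Summing over the batches and using \eqref{eq:phi}, the regret is at most $k/\kappa+\kappa vTB/2\le2R$.

The same display and Pinsker's inequality give $\TV(\bpi_s,\bpi_t)\le\kappa\sqrt vB$. We bound the first term of $\theta_t$ by Theorem~\ref{thm:stability}(iii). We bound the second by Theorem~\ref{thm:stability}(i) and \eqref{eq:holder} at time $s$, with $w=\bar\Delta_t^-/\bpi_s$. So a run differs from the reference run with probability at most
\[
\frac TB\cdot CL\big(\kappa\sqrt{vB}+h\kappa\sqrt vB\big)\le\frac{CLk^2vT^{3/2}}{R^2}\le\frac\rho2.\qedhere
\]
\end{proof}

\subsection{Negative Regret from Movement}

Fix $\kappa$ and $a\le1$, and let $\lambda=1+1/a$. The \emph{fast learner} of level $\ell$ acts as follows. In round $i$, it finds the dyadic interval $(s,t]$ of level $\ell$ that contains $i$, and it samples from the density proportional to $\pi_s\exp(-\lambda\kappa F_{(s,i-1]})$.

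\begin{lemma}\label{lem:fast}
For every loss sequence, the fast learner of some level has
\[
\E[\Reg]\le\frac k\kappa+\frac{\kappa vT}{a}-\frac{1}{16L\kappa}\sum_{t\le T}u_t.
\]
\end{lemma}

\begin{proof}
For $I=(s,t]$, let $D_I=a\log\E_{\pi_t}e^{-g_I/a}$. This is the R\'enyi divergence of order $\lambda$ of $\pi_t$ from $\pi_s$, so $D_I\ge0$. The fast learner always samples from a Gibbs measure $\pi$, and (A1) gives
\[
\E_\pi f_i\le-\frac1{\lambda\kappa}\log\E_\pi e^{-\lambda\kappa f_i}+\frac{\lambda\kappa v}2.
\]
The logarithms telescope over $I$. So the expected loss on $I$ is at most
\[
-\frac1{\lambda\kappa}\log\E_{\pi_s}e^{-\lambda\kappa F_I}+\frac{\kappa v|I|}{a}
=\frac1\kappa\Big(\Phi_t-\Phi_s-\frac{D_I}{1+a}\Big)+\frac{\kappa v|I|}{a}.
\]
We claim that $\E_{\pi_t}H(g_I)\le8D_I$. Given this, $\sum_tu_t\le8\sum_ID_I$, where $I$ ranges over all dyadic intervals. Some level carries a $1/L$ fraction of the last sum, and \eqref{eq:phi} finishes the proof.

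To prove the claim, write $g=g_I$, $D=D_I$ and $\E=\E_{\pi_t}$. Note that $\E e^g=1$, and hence $\E g\le0$.

Suppose $D\le a$. Applying $e^{-z}-1+z\ge\min\{z^2,|z|\}/e$ with $z=g/a$ gives
\[
\E H(g)\le ea\,\E\big[e^{-g/a}-1+g/a\big]\le ea\,(e^{D/a}-1)\le5D.
\]
Suppose $D>a$. Using $H(g)\le2|1-e^g|$ and then Jensen's inequality,
\[
\E H(g)\le4\,\E(1-e^g)^+\le4\,\E(-g)^+\le4a\log(1+e^{D/a})\le8D.\qedhere
\]
\end{proof}

\subsection{Square-Root Regret}

Let $C_1$ be a large constant, and let $C_2$ be large in terms of $C_1$. Set
\[
U=\frac{C_1kL}{\rho},\qquad a=\frac{k}{L^2U}=\frac{\rho}{C_1L^3},\qquad R=\frac{C_2L^6k^2\sqrt{vT}}{\rho^2}.
\]
We may assume $R<T$. Let $R_j=2^jR$, and let $J\le L$ be the least index with $R_J\ge T$. For $j<J$, \emph{scale $j$} is the construction \eqref{eq:smooth} with rate $\kappa_j=k/R_j$. It has
\[
h^{(j)}=\frac{2^{-j}\rho^2}{C_2L^6k},
\]
so \eqref{eq:standing} holds. Scale $J$ always proposes one fixed action, and it is never retired.

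\begin{algorithm}[ht]
\caption{Replicable Learner}\label{alg:main}
Toss one shared coin that shows heads with probability $\rho/2$\;
\eIf{heads}{
Run Hedge over the fast learners of all scales $j<J$ and all levels, feeding it their expected losses\;
}{
For each $j<J$, start an independent copy of Algorithm~\ref{alg:lazy} on $(p_t^{(j)})$\;
\For{$t=1,\dots,T$}{
Play the current action of the lowest scale that is not retired\;
Observe $f_t$ and update all scales\;
Retire each remaining scale $j<J$ if a fresh shared uniform number is below $u_t^{(j)}/U$\;
}
}
\end{algorithm}

\begin{theorem}\label{thm:main}
For a $(k,v)$-regular class, Algorithm~\ref{alg:main} is $\rho$-replicable and has regret $O(L^6k^2\sqrt{vT}/\rho^2)$.
\end{theorem}

\begin{proof}
For a fixed loss sequence and a scale $j<J$, the probability of surviving until round $t$ is $S_t=\prod_{i<t}(1-u_i/U)$. Hence
\begin{equation}\label{eq:clock}
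\sum_tS_tu_t=U\cdot\Pr[\text{the scale is retired}]\le\min\Big\{U,\ \sum_tu_t\Big\}.
\end{equation}

\emph{Replicability.}
Condition on tails and fix a scale $j<J$. Say that it \emph{fails} if the random run and the reference run differ in its action, or in its retirement decision, while it is still alive in the reference run. Survival in the reference run is independent of the random losses and of the sampler's randomness. By Lemmas~\ref{lem:lazy} and~\ref{lem:step}, the scale fails with probability at most
\begin{align*}
\sum_t\bar S_t\,\E\big[\theta_t+|u_t-\bar u_t|\big]
&\le CL^3\Big(hU+h\sqrt{LU/a}+Lh^2/a+h\Big)\\
&\le\frac{CC_1L^6kh}{\rho}=\frac{CC_1}{C_2}\,2^{-j}\rho.
\end{align*}
The first inequality uses \eqref{eq:clock}, Cauchy--Schwarz and $\sum_th_{I_t}^2\le Lh^2$. For large $C_2$, the sum over $j$ is at most $\rho/4$. If no scale fails, the random run plays the same actions as the reference run. So two independent runs differ with probability at most $\rho/2+2\cdot\rho/4=\rho$.

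\emph{Regret.}
Fix a loss sequence. Let $j^*$ be the largest $j<J$ with $\sum_tu_t^{(j)}\ge U/8$, and let $j^*=-1$ if there is none.

Suppose the coin shows tails. The scales are played on consecutive intervals, which are independent of the samplers' randomness. Apply Lemma~\ref{lem:loss} on each interval. The terms $\min F_t-\min F_s$ add up to $\min F_T$, and we bound what remains for each scale.

Scale $j$ is played only if all lower scales are retired, and this event is independent of its own retirement coins. Given the event, \eqref{eq:clock} shows that a scale $j<J$ contributes at most $C(k+aL^2U)/\kappa_j\le CR_j$ in expectation. Scale $J$ contributes at most $T\le R_J$. By \eqref{eq:clock} again, each scale above $j^*$ is retired with probability at most $1/8$, independently of the others. Therefore
\begin{equation}\label{eq:tails}
\E[\Reg\mid\text{tails}]\le C\sum_{j\le j^*+1}R_j+C\sum_{i\ge1}8^{-i}R_{j^*+1+i}\le C_3R_{j^*+1},
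\end{equation}
where $C_3$ does not depend on $C_1$ or $C_2$.

Suppose the coin shows heads. Hedge over at most $L^2$ learners costs at most $\sqrt{T\log L}\le R$. Also $\kappa_jvT/a=h^{(j)}\sqrt{vT}/a\le R$. So Lemma~\ref{lem:fast} gives, for every $j<J$,
\begin{equation}\label{eq:heads}
\E[\Reg\mid\text{heads}]\le3R_j-\frac{R_j}{16Lk}\sum_tu_t^{(j)}.
\end{equation}

If $j^*=-1$, then \eqref{eq:tails} and \eqref{eq:heads} with $j=0$ give $\E[\Reg]=O(R)$. Otherwise, take $j=j^*$ in \eqref{eq:heads}. Then
\[
\E[\Reg]\le R_{j^*}\Big(2C_3+3-\frac\rho2\cdot\frac{U}{128Lk}\Big)=R_{j^*}\Big(2C_3+3-\frac{C_1}{256}\Big),
\]
which is at most $0$ for large $C_1$.
\end{proof}

\section{Information-theoretic Lower Bound}\label{sec:lower}

The hard losses are linear, and each depends on one coordinate.

\begin{theorem}\label{thm:lower}
There are constants $c,\rho_0>0$ such that the following holds. Let $\{-1,1\}^m\subseteq\cX\subseteq[-1,1]^m$, and let the losses be $0$ and the functions $x\mapsto\pm x(i)$ for $i\in[m]$. Consider any $\rho$-replicable learner with $0<\rho\le\rho_0$.
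\begin{itemize}
\item[(a)] On some loss sequence, $\E[\Reg]\ge c\min\{T,\ (mT)^{3/4}/\sqrt\rho,\ m^{3/2}\sqrt T/\rho^2\}$.
\item[(b)] On some loss sequence, $\E[\max\{\Reg,0\}]\ge c\min\{T,\ (mT)^{3/4}/\sqrt\rho\}$.
\end{itemize}
\end{theorem}

For Theorem~\ref{thm:experts}, take $m=\lfloor\log_2n\rfloor$, identify the experts with the vertices of the cube (with repetitions if needed), and rescale the losses to $[0,1]$. For Theorem~\ref{thm:convex}, take $m=d$. Scaling the cube to diameter $D$ and the losses to Lipschitz constant $G$ multiplies the regret by $GD/(2\sqrt d)$.

We first show that a rule which rarely disagrees on fresh samples is nearly constant. The argument adapts the lower bound for the coin problem in \cite{ILPS22}.

\begin{lemma}\label{lem:coin}
Let $\mu$ be uniform on $[-\beta,\beta]$, where $0<\beta\le1/2$. Given $\mu$, let $\sigma,\sigma'$ be independent vectors of $B$ independent signs with mean $\mu$. For any functions $y,y':\{-1,1\}^B\to[-1,1]$, there is $y_0\in[-1,1]$ with
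\[
\Pr[y(\sigma)\ne y_0]\le200\,(1+\beta\sqrt B)\,\Pr[y(\sigma)\ne y'(\sigma')].
\]
\end{lemma}

\begin{proof}
Let $P_\mu$ be the law of $\sigma$ given $\mu$. Pinsker's inequality gives $\TV(P_\mu,P_{\mu'})\le\sqrt B\,|\mu-\mu'|$. Let $e(\mu)=\Pr[y(\sigma)\ne y'(\sigma')\mid\mu]$. By conditional independence,
\begin{equation}\label{eq:mode}
e(\mu)\ge1-\max_zP_\mu(y=z).
\end{equation}
Cut $[-\beta,\beta]$ into $M=\lceil20\beta\sqrt B\rceil$ equal cells. If $\E e(\mu)\ge1/(10M)$, the claimed bound is at least $1$ and there is nothing to prove.

Otherwise each cell contains a point where $e\le0.1$. At that point some value of $y$ has probability at least $0.9$. The laws at the chosen points of adjacent cells are within $0.2$ in total variation, so this value is the same in all cells. Call it $y_0$. Then $P_\mu(y=y_0)\ge0.8$ for every $\mu$. So \eqref{eq:mode} gives $P_\mu(y\ne y_0)\le e(\mu)$, and we average over $\mu$.
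\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume $m\le T$, by ignoring extra coordinates. Let $N\le T/m$ be a positive integer, to be chosen below, and set
\[
B=\Big\lfloor\frac{T}{mN}\Big\rfloor,\qquad
\beta=\min\Big\{\frac12,\ \frac{m\sqrt N}{10^4\rho\sqrt B}\Big\},\qquad
Q=mB\beta\sqrt N.
\]
Then
\begin{equation}\label{eq:Q}
\beta\ge c\min\Big\{1,\frac{m^{3/2}N}{\rho\sqrt T}\Big\},\qquad
Q\ge c\min\Big\{\frac T{\sqrt N},\ \frac{m^{3/2}\sqrt{NT}}\rho\Big\}.
\end{equation}

Divide the first $mNB$ rounds into blocks of length $B$, and assign $N$ blocks to each coordinate. The remaining losses are zero. Block $b$ has a coordinate $i_b$ and an independent bias $\mu_b$, uniform on $[-\beta,\beta]$. In round $t$ of this block, the loss is $f_t(x)=-\sigma_tx(i_b)$, where $\sigma_t$ is a fresh sign with mean $\mu_b$.

Run the learner twice, with the same biases and random bits but independent signs. Given the biases, the losses have a product distribution. So the event $A$ that the two runs agree has probability at least $1-\rho$. Let $A_b\supseteq A$ be the event that they agree before block $b$.

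Let $Y_b$ and $Y_b'$ be the averages of $x_t(i_b)$ over block $b$ in the two runs. Condition on the random bits and on the signs of both runs before block $b$. This determines $A_b$, and it makes $Y_b$ and $Y_b'$ functions of the two sign vectors of block $b$. Lemma~\ref{lem:coin} provides a value $y_b$, which is determined by the conditioning and is therefore independent of $\mu_b$. The events $A_b\cap\{Y_b\ne Y_b'\}$ are disjoint, and each excludes $A$. Hence
\begin{equation}\label{eq:react}
\sum_b\Pr[A_b,\ Y_b\ne y_b]\le200\,(1+\beta\sqrt B)\,\rho.
\end{equation}

Write $b(t)$ for the block of round $t$. The first run has $\Reg=V-M-W$, where
\begin{gather*}
V=\sum_{i=1}^m\Big|\sum_{t:\,i_{b(t)}=i}\sigma_t\Big|,\qquad W=B\sum_b\mu_b(Y_b-y_b),\\
M=\sum_t(\sigma_t-\mu_{b(t)})\,x_t(i_{b(t)})+B\sum_b\mu_by_b.
\end{gather*}
Each of the two sums in $M$ is a martingale, so $\E M=0$. A sum $S$ of $N$ biases satisfies $\E|S|\ge(\E S^2)^{3/2}/(\E S^4)^{1/2}\ge\beta\sqrt N/3$. By Jensen's inequality, $\E V\ge Q/3$. For $\rho_0\le10^{-4}$, inequality \eqref{eq:react} and the bound $|W|\le2B\beta mN$ give
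\[
\E\big[|W|\mathbf 1_A\big]\le400B\beta(1+\beta\sqrt B)\rho\le\frac Q{12},\qquad
\E\big[|W|\mathbf 1_{A^c}\big]\le2\rho\sqrt N\,Q.
\]

For (a), take
\[
N=\max\Big\{1,\ \Big\lfloor\min\Big\{\frac1{576\rho^2},\ \frac{\rho\sqrt T}{m^{3/2}}\Big\}\Big\rfloor\Big\}\le\frac Tm.
\]
Then $2\rho\sqrt N\le1/12$, so $\E[\Reg]\ge Q/6$. If $\rho\sqrt T<m^{3/2}$, then \eqref{eq:Q} gives $Q\ge cT$. Otherwise it gives
\[
Q\ge\frac{c\,m^{3/2}\sqrt{NT}}\rho\ge c\min\Big\{\frac{m^{3/2}\sqrt T}{\rho^2},\ \frac{(mT)^{3/4}}{\sqrt\rho}\Big\}.
\]

For (b), take $N=\max\{1,\lfloor\rho\sqrt T/m^{3/2}\rfloor\}$. By \eqref{eq:Q}, $\beta\ge c$ and $Q\ge c\min\{T,(mT)^{3/4}/\sqrt\rho\}$. Since $\beta\ge c$,
\[
\|V\|_2\le m\sqrt{N(B^2\beta^2+B)}\le CQ,\qquad
\|M\|_2\le\sqrt{mNB}+B\beta\sqrt{mN}\le CQ.
\]
For small enough $\rho_0$, Cauchy--Schwarz now gives
\[
\E[\max\{\Reg,0\}]\ge\E[\Reg\cdot\mathbf 1_A]\ge\frac Q3-\sqrt\rho\,\|V-M\|_2-\frac Q{12}\ge\frac Q6.
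\]

In both parts, the losses of the first run are independent of the learner's random bits. So some fixed loss sequence attains at least the average. \qed

\end{document}
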